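\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\en}{End}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OQ}{\overline{\Q}}
\newcommand{\GQ}{G_{\Q}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\QA}{\Q^{\ab}}
\newcommand{\s}{{}^\sigma\!}
\newcommand{\cO}{\mathcal{O}}

\title{Strongly modular models of abelian varieties}
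\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\Q$-curves; building blocks; strong modularity; Galois descent}

\begin{document}

\begin{abstract}
Bruin and Ferraguti proved that a $\Q$-curve without complex multiplication has a strongly modular model exactly when one of its models is completely defined over an abelian number field. We show that it suffices for the $j$-invariant to lie in such a field, and we give a necessary and sufficient condition for abelian varieties of every dimension. A building block has a strongly modular model if and only if it can be defined, with its endomorphisms, over an abelian number field. For a variety isogenous to a product of building blocks, the condition is that certain isogenies have equal kernels. For $\Q$-curves we also determine all fields over which a strongly modular model exists, and we give a closed formula for such a model.
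\end{abstract}

\maketitle

\section{Introduction}

The $L$-function of an elliptic curve over $\Q$ is that of a newform of weight~$2$ \cite{wil,bcdt}, and much of what is known about it comes from this identity. Guitart and Quer \cite{guique} call an abelian variety over a number field \emph{strongly modular} if its $L$-function is a product of $L$-functions of such newforms. The property can be gained or lost by twisting and by extending the base field. One is thus led to ask which abelian varieties over $\OQ$ have a strongly modular model.

A first restriction comes from the work of Shimura \cite{shi2}, Ribet \cite{rib1} and Pyle \cite{pyl}: every simple factor must be an elliptic curve with complex multiplication (CM) or a \emph{building block} (Definition~\ref{block}). The building blocks of dimension one are the \emph{$\Q$-curves}, by which we always mean elliptic curves without CM that are isogenous to all their conjugates. CM elliptic curves have strongly modular models by the classical theory \cite[\S7.8]{shi}. For a given model without CM, strong modularity was characterized by Guitart and Quer \cite{guique2,guique}; see also Brunault \cite[Theorem~20]{bru}. Quer \cite{que,que2} constructed strongly modular $\Q$-curves in a given isogeny class.

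The question up to isomorphism was taken up by Bruin and Ferraguti \cite[Theorem~1.1]{brufer}. They showed that a $\Q$-curve has a strongly modular model precisely when some model is \emph{completely defined} over an abelian number field, which means that all isogenies between its conjugates are defined there. Their condition quantifies over models and, as they point out, their theorem is not effective in general. We remove the condition on the isogenies and the restriction on the dimension.

\begin{theorem}\label{main}
Let $A/\OQ$ be isogenous to a power of a simple abelian variety $B$. Then $A$ has a strongly modular model if and only if either $B$ is a CM elliptic curve, or $B$ is a building block and $A$ can be defined, together with its endomorphisms, over an abelian number field.

In particular, a $\Q$-curve $E$ has a strongly modular model if and only if $\Q(j(E))$ is abelian over $\Q$.
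\end{theorem}

The endomorphisms can be left out of the statement if $\en(A)$ is commutative or a maximal order (Theorem~\ref{isotypic}). They cannot be left out in general: there are building blocks defined over $\Q$ with no strongly modular model (Example~1). Nor can one allow two different simple factors. In Example~2 we exhibit a surface that is isogenous to a product of $\Q$-curves and completely defined over a biquadratic field, and has no strongly modular model. The correct statement for such varieties is the following. An isogeny $\nu\colon A\to\s A$ is called \emph{compatible} if $\nu\circ\phi=\s\phi\circ\nu$ for all $\phi\in\en(A)$.

\begin{theorem}\label{kernels}
Let $A/\OQ$ be isogenous to a product of building blocks, and choose a compatible isogeny $\nu_\sigma\colon A\to\s A$ for each $\sigma\in\gal(\OQ/\Q)$. Then $A$ has a strongly modular model if and only if
$$\ker(\s\nu_\tau\circ\nu_\sigma)=\ker({}^\tau\!\nu_\sigma\circ\nu_\tau)\qquad\text{for all }\sigma,\tau.$$
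\end{theorem}

This is a finite condition, and it settles the question for all abelian varieties without CM factors. Theorem~\ref{general} gives a necessary and sufficient condition when CM factors are allowed. That condition asks for the existence of certain homomorphisms on id\`ele groups. We make it explicit for a class of products (Corollary~\ref{products}), but we do not reduce it to a finite test in general.

For $\Q$-curves everything can be made effective. If $E$ is a $\Q$-curve and $q$ is a prime, then the parity of the exponent of $q$ in the degree of an isogeny $\s E\to E$ is a character of $\sigma$. It cuts out a field $\Q(\sqrt{a_q})$, where $a_q$ is a squarefree integer, equal to $1$ for almost all $q$.

\begin{theorem}\label{curvefields}
A $\Q$-curve $E$ has a strongly modular model over a number field $L$ if and only if $L$ is abelian, $j(E)\in L$, and there is a Dirichlet character $\eta=\prod_p\eta_p$ factoring through $\gal(L/\Q)$ such that
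$$\eta_p(-1)=\prod_q(a_q,q)_p\qquad\text{for every prime }p,$$
where $(\ ,\ )_p$ is the Hilbert symbol.
\end{theorem}

We also compute the least possible degree of $L$ (Corollary~\ref{degree}), which is unbounded already for quadratic $j$-invariants (Example~3). Theorem~\ref{formula} writes down a strongly modular model whenever one exists.

We now outline the contents. Section~\ref{descent} describes the models of $A$ as the sections of a group extension that preserve the Tate module. In section~\ref{strong} we recall the known results on strong modularity and recast them in this language. When there are no CM factors, all strongly modular models give the same section over $\QA$. The key point is that this section depends only on the isogeny class and is given by commutators. Section~\ref{iso} decides when it preserves the Tate module, which proves Theorems~\ref{main} and~\ref{kernels}. In dimension one the argument comes down to the familiar fact that an isogeny between curves without CM becomes rational after a quadratic twist; see \cite[Appendix~A]{crenaj}. Section~\ref{effective} contains the effective results, which use ideas of Quer \cite{que} and the sine monomials of Anderson \cite{and}, and ends with the examples.

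\section*{Notation and conventions}

We take $\OQ\subset\C$. For a subfield $F\subseteq\OQ$ we put $G_F=\gal(\OQ/F)$, and $F^{\ab}$ is the maximal abelian extension of $F$. The cyclotomic character $\chi$ identifies $\gal(\QA/\Q)$ with $\widehat\Z^\times$. We write $[x,y]=xyx^{-1}y^{-1}$. For an abelian group $\Gamma$, the subgroup of $m$-th powers is $\Gamma^m$ and the $2$-torsion subgroup is $\Gamma[2]$.

Homomorphisms of abelian varieties are taken over $\OQ$ unless a field is named, and $\en^0(A)=\en(A)\otimes\Q$. A quasi-isogeny is a non-zero rational multiple of an isogeny. We put $T(A)=\varprojlim_n A[n]$ and $V(A)=T(A)\otimes\Q$. We fix a prime $\ell$ and an embedding $\OQ\subset\OQ_\ell$, and $V_\ell(A)$ is the $\ell$-adic Tate module tensored with $\OQ_\ell$. All newforms have weight $2$ and level $\Gamma_1(N)$ for some $N$.

\section{Group extensions and Galois descent}\label{descent}

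This section sets up two standard tools. The first is a splitting criterion.

\begin{lemma}\label{split}
Let $1\to\Delta\to\widetilde\Gamma\to\Gamma\to1$ be an exact sequence of profinite abelian groups, with $\Delta$ finite and $\Delta^2=1$. It splits if and only if $\Delta\cap\widetilde\Gamma^2=1$, that is, if and only if all lifts of elements of $\Gamma[2]$ have square $1$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. If it holds, then $\Delta$ injects into $\widetilde\Gamma/\widetilde\Gamma^2$, and hence into a finite quotient of that group. This quotient is a vector space over $\mathbb F_2$, so it retracts onto $\Delta$.
\end{proof}

\begin{definition}
Let $A/\OQ$ be an abelian variety. We denote by $W(A)$ the group of pairs $(\mu,\sigma)$, where $\sigma\in\GQ$ and $\mu\colon\s A\to A$ is a quasi-isogeny, with product
$$(\mu,\sigma)(\mu',\tau)=(\mu\circ\s\mu',\sigma\tau).$$
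The kernel of $W(A)\to\GQ$ is $\en^0(A)^\times$. Its centralizer in $W(A)$ is denoted by $C(A)$.
\end{definition}

Thus $(\mu,\sigma)$ lies in $C(A)$ if and only if $\mu^{-1}$ is compatible. For a building block, $C(A)$ is the central extension defined by the $2$-cocycle of Ribet and Pyle \cite{rib1,pyl}.

The group $W(A)$ acts on $V(A)$ by $v\mapsto\mu(\s v)$; compare \cite{mol}. An element $w=(\mu,\sigma)$ is determined by $\sigma$ and by its action on $V(A)$. It \emph{preserves} $T(A)$, in the sense that $wT(A)=T(A)$, if and only if $\mu$ is an isomorphism. A quasi-isogeny $A\to A'$ identifies $W(A)$, $C(A)$, $V(A)$ with $W(A')$, $C(A')$, $V(A')$. Within an isogeny class, therefore, only the lattice $T(A)$ varies.

A \emph{model} of $A$ over a field $F\subseteq\OQ$ is an abelian variety $A_0/F$ with an isomorphism $(A_0)_{\OQ}\simeq A$. It yields isomorphisms $\s A\to A$ for $\sigma\in G_F$, and so a homomorphism $G_F\to W(A)$. The homomorphisms coming from two models over number fields agree on an open subgroup of $\GQ$. We give $W(A)$ the group topology in which they are open embeddings. A \emph{section over $F$} is a continuous homomorphism $s\colon G_F\to W(A)$ that lifts the inclusion $G_F\subseteq\GQ$.

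\begin{lemma}[Weil \cite{weil}]\label{weil}
A section over $F$ comes from a model of $A$ over $F$ if and only if it preserves $T(A)$. A homomorphism between two models over $F$ is defined over $F$ if and only if the induced map on Tate modules is equivariant for their sections.
\end{lemma}

Indeed, a section preserving $T(A)$ is a descent datum that comes from a finite Galois extension of $F$. In particular, a model has all its endomorphisms defined over $F$ if and only if its section takes values in $C(A)$. We will often use that a model over $F$, or a homomorphism over $F$, descends to a number field contained in $F$.

\section{Strongly modular abelian varieties}\label{strong}

We recall what we need about the abelian varieties attached to newforms, and then express strong modularity in terms of sections.

\begin{definition}[\cite{pyl}]\label{block}
An abelian variety $B/\OQ$ is a \emph{building block} if it has a compatible isogeny to each of its conjugates and $\en^0(B)$ is a division algebra of index $t\le2$ over a totally real centre $Z$ with $t[Z:\Q]=\dim B$.
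\end{definition}

\begin{definition}[\cite{guique}]
An abelian variety over a number field is \emph{strongly modular} if its $L$-function agrees, up to finitely many Euler factors, with a product of $L$-functions of newforms.
\end{definition}

Let $f$ be a newform with coefficient field $\Q_f$. Shimura's abelian variety $A_f/\Q$ is simple over $\Q$, and $\Q_f$ acts on it up to isogeny over $\Q$. The eigenspaces of $\Q_f$ in $V_\ell(A_f)$ are $2$-dimensional representations of $\GQ$, which we call the \emph{components} of $f$. Their determinant is $\varepsilon\chi$, where $\varepsilon$ is the character of $f$ \cite{rib1}. (Some conventions give $\varepsilon^{-1}$; this affects none of our statements.) We put $k(f)=K$ if $f$ has CM by the imaginary quadratic field $K$, and $k(f)=\Q$ if $f$ has no CM.

\begin{theorem}\label{known}
The following hold.
\begin{enumerate}[i)]
\item If $k(f)=\Q$, then the components of $f$ are irreducible on every open subgroup of $\GQ$. If $k(f)=K\ne\Q$, they are induced from characters of $G_K$ \textup{\cite[\S4]{rib77}}.
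\item If $k(f)=\Q$, then $(A_f)_{\OQ}$ is isogenous to a power of a building block, and every building block occurs in this way \textup{\cite{rib1,pyl,kwin}}.
\item If $k(f)=K\ne\Q$, then $(A_f)_{\OQ}$ is isogenous to a power of an elliptic curve with CM by $K$. The $L$-function of every Hecke character of $K$ of infinity type $(1,0)$ or $(0,1)$ is that of such a newform \textup{\cite{shi2}, \cite[\S3]{rib77}}.
\item An abelian variety $A_0/L$ is strongly modular if and only if $\res_{L/\Q}A_0$ is isogenous over $\Q$ to a product of varieties $A_f$ \textup{\cite[\S2]{guique}}.
\end{enumerate}
\end{theorem}

We say that $A/\OQ$ is \emph{of type $\Q$} if it is isogenous to a product of building blocks, and \emph{of type $K$} if it is isogenous to a power of an elliptic curve with CM by $K$. So $A$ is of type $k$ if and only if there is a homomorphism with finite kernel
\begin{equation}\label{iota}
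\iota\colon A\longrightarrow J_{\OQ},\qquad J=A_{f_1}\times\dots\times A_{f_n},\qquad k(f_i)=k.
\end{equation}
Conjugation preserves the type, and there are no non-zero homomorphisms between varieties of different types. For any $A$, let $A_k$ be its largest abelian subvariety of type $k$. We call $A$ \emph{modular} if it is the sum of the $A_k$. In that case a section for $A$ is the same as a family of sections for the $A_k$.

\begin{lemma}\label{homs}
Let $f$ and $g$ be newforms with $k(f)=k(g)=k$.
\begin{enumerate}[i)]
\item Every homomorphism $(A_f)_{\OQ}\to(A_g)_{\OQ}$ is defined over $k^{\ab}$.
\item If $L$ is a number field with $k\subseteq L\subseteq k^{\ab}$, then $(A_f)_L$ is strongly modular.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\ne\Q$, part i) holds because $G_{k^{\ab}}$ acts trivially on both Tate modules. For $k=\Q$ it is due to Ribet \cite{rib80}, and the argument is short. For a suitable open normal subgroup $H\subseteq\GQ$, the group of homomorphisms embeds equivariantly in a sum of spaces $\Hom_H(U,U')$, with $U$ and $U'$ components of $f$ and $g$. These spaces have dimension at most one by Theorem~\ref{known}~i), so $G_{\QA}$ acts trivially on them.

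For ii), the $L$-function of $(A_f)_L$ is the product of the twists of the $L$-function of $(A_f)_k$ by the characters of $\gal(L/k)$. If $k=\Q$, we get $L$-functions of twists of conjugates of $f$. If $k\ne\Q$, we get $L$-functions of Hecke characters of infinity type $(1,0)$ or $(0,1)$, and Theorem~\ref{known}~iii) applies.
\end{proof}

Let $A$ be of type $k$, and choose $\iota$ as in \eqref{iota}. Its image is the image of an endomorphism of $J_{\OQ}$, so it is defined over $k^{\ab}$. Hence there is a unique section
$$c_A\colon G_{k^{\ab}}\longrightarrow W(A)$$
that makes $\iota$ equivariant. Let $\iota'\colon A'\to J'_{\OQ}$ be another map as in \eqref{iota}, and let $\phi\colon A\to A'$ be a homomorphism. By Poincar\'e reducibility, $\iota'\phi=\Phi\iota$ for some $\Phi\in\Hom(J_{\OQ},J'_{\OQ})\otimes\Q$. Since $\Phi$ is defined over $k^{\ab}$, the map $\phi$ is equivariant for $c_A$ and $c_{A'}$. It follows that $c_A$ is independent of $\iota$, is compatible with isogenies and products, and takes values in $C(A)$.

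We call $c_A$ the \emph{canonical section}. For $k\ne\Q$ it is the unique section over $k^{\ab}$ that acts trivially on $V(A)$.

For type $\Q$, the next proposition is a reformulation of results of Guitart and Quer \cite{guique2,guique} and Brunault \cite[Theorem~20]{bru}. For CM types, the condition in it goes back to Shimura \cite[Theorem~7.44]{shi}.

\begin{proposition}\label{criterion}
A model $A_0/L$ of $A$, with section $s$, is strongly modular if and only if $A$ is modular and, for each $k$ with $A_k\ne0$, we have $L\subseteq k^{\ab}$ and $s$ induces $c_{A_k}$ on $G_{k^{\ab}}$.
\end{proposition}

\begin{proof}
Put $R=\res_{L/\Q}A_0$. Then $R_{\OQ}$ is the product of the conjugates of $A_0$, indexed by the embeddings $L\to\OQ$. By Theorem~\ref{known}, strong modularity therefore forces $A$ to be modular, and we assume that it is. The $A_k$ are defined over $L$, and $A_0$ is $L$-isogenous to their product. By Theorem~\ref{known}~iv) and the simplicity of the $A_f$, we may assume that $A=A_k\ne0$.

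Suppose that $A_0$ is strongly modular. Then $R$ is isogenous over $\Q$ to a product of varieties $A_f$ with $k(f)=k$. By Lemma~\ref{homs}, the projectors of $R_{\OQ}$ onto the conjugates of $A_0$ are defined over $k^{\ab}$. The group $\GQ$ permutes them as it permutes the embeddings of $L$, so $L\subseteq k^{\ab}$. The inclusion $A_0\to R_L$ is defined over $L$, and so $s$ restricts to $c_A$.

Conversely, suppose that $L\subseteq k^{\ab}$ and that $s$ restricts to $c_A$. Then the map \eqref{iota} is defined over a number field $L'$ with $kL\subseteq L'\subseteq k^{\ab}$. We obtain homomorphisms with finite kernel
$$R\longrightarrow\res_{L'/\Q}(A_0)_{L'}\longrightarrow\res_{L'/\Q}J_{L'}$$
over $\Q$. By Lemma~\ref{homs}~ii), the last variety is isogenous to a product of varieties $A_g$. Hence so is $R$.
\end{proof}

In the rest of this section $A$ is of type $\Q$, isogenous to $\prod_{i=1}^rB_i^{n_i}$ with pairwise non-isogenous building blocks $B_i$. The centre $Z$ of $\en^0(A)$ is a product of $r$ totally real fields. An element of $C(A)$ above $\sigma$ is the same as a family of elements of the $C(B_i)$ above $\sigma$, acting diagonally on the $B_i^{n_i}$. So we have a central extension
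$$1\longrightarrow Z^\times\longrightarrow C(A)\longrightarrow\GQ\longrightarrow1.$$

\begin{lemma}\label{commutator}
If $w_\sigma,w_\tau\in C(A)$ lie above $\sigma,\tau\in\GQ$, then $c_A([\sigma,\tau])=[w_\sigma,w_\tau]$.
\end{lemma}

\begin{proof}
The statement holds for $A$ if and only if it holds for every $B_i$. We may thus assume that $A=(A_f)_{\OQ}$. Let $s_f$ be the section of $A_f$, and write $s_f(\sigma)=\alpha_\sigma w_\sigma$ with $\alpha_\sigma\in\en^0(A)^\times$. The element $\alpha_\sigma$ commutes with $\Q_f$ and with an open subgroup of $\GQ$. By Theorem~\ref{known}~i), it acts as a scalar on each component of $f$. Hence $\alpha_\sigma$ and $\alpha_\tau$ commute. They also commute with $C(A)$, so $[w_\sigma,w_\tau]=s_f([\sigma,\tau])=c_A([\sigma,\tau])$.
\end{proof}

Finally we recall the degree of a compatible isogeny, following \cite{pyl}. Fix a polarization $\theta$ of $A$, and let $\dagger$ be the adjoint for its Weil pairing on $V(A)$. On $\en^0(A)$ this is the Rosati involution, which is trivial on $Z$. For $w=(\mu,\sigma)\in C(A)$, define $\delta(w)\in\en^0(A)$ by $\mu^*\theta=\s(\theta\circ\delta(w))$. The Galois equivariance of the Weil pairing gives
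\begin{equation}\label{adjoint}
w^\dagger w=\chi(\sigma)\delta(w).
\end{equation}
Both $w$ and $w^\dagger$ commute with $\en^0(A)$, so $\delta(w)\in Z^\times$. Being a positive multiple of a quotient of two polarizations, $\delta(w)$ is totally positive \cite[\S21]{mum}. By \eqref{adjoint}, $\delta$ is a homomorphism and $\delta(z)=z^2$ for $z\in Z^\times$.

Changing $\theta$ conjugates $\dagger$ by an element of $\en^0(A)^\times$. So $\delta$ is independent of $\theta$, and can be computed on each $B_i$ separately. If $s$ is a section with values in $C(A)$, then $\delta\circ s$ has finite image in a torsion-free group, and therefore
\begin{equation}\label{degone}
\delta\circ s=1.
\end{equation}

\begin{definition}
Let $C^1(A)$ be the group of elements $w\in C(A)$ that preserve $T(A)$ and satisfy $\delta(w)=1$. Its image in $\GQ$ is open, and we denote the fixed field of that image by $M(A)$.
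\end{definition}

Thus $M(A)$ is the field of moduli of $A$ together with its endomorphisms and any polarization. The kernel $\Delta$ of $C^1(A)\to\GQ$ is contained in $\{\pm1\}^r$, so $C^1(A)$ is profinite. For a $\Q$-curve $E$, the map $\delta$ is the usual degree and $M(E)=\Q(j(E))$.

\section{Strongly modular abelian varieties up to isomorphism}\label{iso}

We first treat varieties of a single type.

\begin{proposition}\label{lattice}
Let $A$ be of type $k$. Then $A$ has a strongly modular model if and only if $c_A$ preserves $T(A)$. This is always the case if $k\ne\Q$.
\end{proposition}

\begin{proof}
The section of a strongly modular model preserves $T(A)$, and it restricts to $c_A$ by Proposition~\ref{criterion}. Conversely, if $c_A$ preserves $T(A)$, then it defines a model over $k^{\ab}$ by Lemma~\ref{weil}. This model descends to a number field contained in $k^{\ab}$, where it is strongly modular by Proposition~\ref{criterion}. For $k\ne\Q$, the section $c_A$ acts trivially on $V(A)$.
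\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernels}]
Put $w_\sigma=(\nu_\sigma^{-1},\sigma)\in C(A)$ and $T=T(A)$. Then
$$w_\sigma w_\tau T=(\s\nu_\tau\circ\nu_\sigma)^{-1}T({}^{\sigma\tau}\!A).$$
This lattice contains $T$, and its image in $V(A)/T=A(\OQ)_{\mathrm{tors}}$ is $\ker(\s\nu_\tau\circ\nu_\sigma)$. So the two kernels in the theorem agree if and only if $w_\sigma w_\tau T=w_\tau w_\sigma T$. By Lemma~\ref{commutator}, this says that $[w_\sigma^{-1},w_\tau^{-1}]=c_A([\sigma^{-1},\tau^{-1}])$ preserves $T$. The stabilizer of $T$ under $c_A$ is an open subgroup of $G_{\QA}$, and the commutators generate a dense subgroup. The theorem now follows from Proposition~\ref{lattice}.
\end{proof}

\begin{remark}
There is a Galois number field $L$ over which $A$, its endomorphisms and compatible isogenies to all its conjugates are defined. If $\nu_\sigma$ is chosen to depend only on $\sigma|_L$, then the condition of Theorem~\ref{kernels} involves only the finitely many pairs $\sigma,\tau\in\gal(L/\Q)$.
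\end{remark}

\begin{theorem}\label{isotypic}
Let $A$ be isogenous to a power of a building block. The following are equivalent:
\begin{enumerate}[i)]
\item $A$ has a strongly modular model;
\item $A$ has a model over an abelian number field over which all its endomorphisms are defined;
\item $M(A)$ is abelian over $\Q$.
\end{enumerate}
If $\en(A)$ is commutative or is a maximal order, they are also equivalent to:
\begin{enumerate}
\item[iv)] $A$ has a model over an abelian number field.
\end{enumerate}
\end{theorem}

\begin{proof}
If i) holds, then $c_A$ defines a model over $\QA$. All its endomorphisms are defined over $\QA$, because $c_A$ takes values in $C(A)$. This gives ii). The section of a model as in ii) takes values in $C^1(A)$ by \eqref{degone}, so ii) implies iii).

Assume iii), and let $\sigma\in G_{\QA}$. There is $w\in C^1(A)$ above $\sigma$, and $c_A(\sigma)=zw$ with $z\in Z^\times$. Applying $\delta$ and using \eqref{degone}, we get $z^2=1$. Here $Z$ is a field, so $z=\pm1$. Hence $c_A(\sigma)$ preserves $T(A)$, and Proposition~\ref{lattice} gives i).

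Clearly ii) implies iv). If $\en(A)$ is commutative, then $W(A)=Z^\times C(A)=C(A)$, so iv) implies ii). Finally, suppose that $\cO=\en(A)$ is a maximal order, and let $s$ be the section of a model as in iv). On $G_{\QA}$ we can write
\begin{equation}\label{psi}
s=\psi\cdot c_A,\qquad\psi\colon G_{\QA}\to\en^0(A)^\times.
\end{equation}
As $c_A$ commutes with $\en^0(A)$, the map $\psi$ is a homomorphism, and its image is a finite group that normalizes $\cO$. Then $\sum_\sigma\cO\psi(\sigma)$ is an order containing $\cO$, so $\psi$ takes values in $\cO^\times$. Therefore $c_A$ preserves $T(A)$, and i) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{criterion}, a strongly modular model can exist only if $B$ is a CM elliptic curve or a building block. In the first case Proposition~\ref{lattice} applies, and in the second Theorem~\ref{isotypic} does.
\end{proof}

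\subsection{Factors of several types}

Let $A\ne0$ be any modular abelian variety, and put
$$\Omega=\bigcap_{k\colon A_k\ne0}k^{\ab}\supseteq\QA.$$
Let $K$ be an imaginary quadratic field with $A_K\neq0$. We identify $K$ with the centre of $\en^0(A_K)$ through the action on the tangent space. The group $\widehat K^\times$ of finite id\`eles then acts on $V(A_K)$. The Artin map $x\mapsto[x,K]$ identifies $\widehat K^\times/K^\times$ with $\gal(K^{\ab}/K)$. Let $I_K\subseteq\widehat K^\times$ be the preimage of $\gal(K^{\ab}/\Omega)$.

We call a homomorphism $\psi_K\colon I_K\to\en^0(A_K)^\times$ \emph{admissible} if it has open kernel and is the identity on $K^\times$. It defines an action of $G_\Omega$ on $V(A_K)$, in which $\sigma$ acts as $\psi_K(x)x^{-1}$ for any $x$ with $[x,K]=\sigma|_{K^{\ab}}$.

\begin{theorem}\label{general}
An abelian variety $A/\OQ$ has a strongly modular model if and only if it is modular and there are admissible homomorphisms $\psi_K$ with the following property: $T(A)$ is stable under $G_\Omega$, acting on each $V(A_K)$ through $\psi_K$ and on $V(A_\Q)$ through the canonical section.
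\end{theorem}

\begin{proof}
By Lemma~\ref{weil} and Proposition~\ref{criterion}, a strongly modular model exists if and only if $A$ is modular and some section over $\Omega$ preserves $T(A)$ and extends every $c_{A_k}$. If $A_\Q\ne0$, then $\Omega=\QA$ and the section for $A_\Q$ must be the canonical one. It remains to describe the sections for $A_K$ over $\Omega$ under which $G_{K^{\ab}}$ acts trivially on $V(A_K)$.

Let $\mathcal G$ be the group of pairs $(\sigma,x)\in G_\Omega\times I_K$ with $[x,K]=\sigma|_{K^{\ab}}$. By the main theorem of complex multiplication \cite[Theorem~5.4]{shi}, for each such pair there is a unique $w(\sigma,x)\in W(A_K)$ above $\sigma$ that acts on $V(A_K)$ as $x^{-1}$. This defines a homomorphism $w\colon\mathcal G\to C(A_K)$.

The map $w$ is continuous. Indeed, let $s_0$ be the section of a model over a number field over which all endomorphisms are defined. On a compact open subgroup of $\mathcal G$, the map $w(\sigma,x)s_0(\sigma)^{-1}$ is an $\ell$-adically continuous homomorphism to the countable group $\en^0(A_K)^\times$. So it has finite image and open kernel.

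Now let $s$ be a section of the required kind. The element $s(\sigma)w(\sigma,x)^{-1}$ of $\en^0(A_K)^\times$ acts on $V(A_K)$ as $s(\sigma)x$. It therefore depends only on $x$, and it defines an admissible homomorphism. Conversely, if $\psi_K$ is admissible, then $s(\sigma)=\psi_K(x)w(\sigma,x)$ does not depend on the choice of $x$, and it is a section of the required kind acting as $\psi_K(x)x^{-1}$.
\end{proof}

\begin{corollary}\label{products}
Let $A=A'\times E_1\times\dots\times E_m$, where $A'$ is of type $\Q$ (possibly zero) and the $E_i$ are pairwise non-isogenous CM elliptic curves. Then $A$ has a strongly modular model if and only if $A'$ has one and $j(E_i)\in\Omega$ for all $i$.
\end{corollary}

\begin{proof}
The conditions are necessary by Proposition~\ref{criterion}. For the converse, let $E=E_i$ have endomorphism ring $\cO\subset K$. It suffices to find an admissible $\psi_K$ whose action preserves $T(E)$.

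Put $U=I_K\cap(\cO\otimes\widehat\Z)^\times$. Since $j(E)\in\Omega$, each $w(\sigma,x)$ preserves $T(E)$ up to a factor in $K^\times$. Hence $I_K=K^\times U$, and $K^\times\cap U=\cO^\times$. If $\rho\colon U\to\cO^\times$ is a continuous retraction, then $\psi_K(au)=a\rho(u)$, for $a\in K^\times$ and $u\in U$, is as required.

If $\cO^\times$ has order $4$ or $6$, then reduction modulo a prime of norm $5$ or $7$, respectively, gives such a retraction. If $\cO^\times=\{\pm1\}$, then by Lemma~\ref{split} we must show that $-1\notin U^2$. Suppose that $x\in U$ and $x^2=-1$. As $[x,K]$ is trivial on $\QA$, we have $x\bar x=1$, so $\bar x=-x$. Thus $K\otimes\Q_p\simeq\Q(i)\otimes\Q_p$ for every $p$, and so $K=\Q(i)$. Moreover $x_p=\pm i$ for every $p$. Hence $i\in\cO$, a contradiction.
\end{proof}

\section{Fields of definition and explicit twists}\label{effective}

We now determine the fields over which strongly modular models exist. The first step is a determinant formula that goes back to Ribet and Pyle \cite{rib1,pyl}.

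\begin{lemma}\label{det}
Let $f$ be a newform without CM, with character $\varepsilon$, and let $s_f$ be the section of $A_f$. Let $w\in C((A_f)_{\OQ})$ lie above $\sigma$, and write $s_f(\sigma)=\alpha w$. On each component $U$ of $f$, the element $\alpha$ acts as a scalar, and $\alpha^2\delta(w)=\varepsilon(\sigma)$.
\end{lemma}

\begin{proof}
We saw in the proof of Lemma~\ref{commutator} that $\alpha$ acts as a scalar. Let $R$ be the commutant of $\en^0((A_f)_{\OQ})$ in the algebra of linear endomorphisms of $V_\ell(A_f)$. It is semisimple with centre $Z\otimes\OQ_\ell$. It preserves $U$ and contains the image of an open subgroup $H\subseteq\GQ$. By Theorem~\ref{known}~i), $\en(U)$ is thus a simple factor of $R$.

The involution $\dagger$ preserves $R$ and fixes its centre. So it induces on $\en(U)$ the adjoint for a non-degenerate form on $U$, which is symmetric or alternating. By \eqref{adjoint}, $H$ acts by similitudes. If the form were symmetric, a subgroup of index at most $2$ in $H$ would fix its two isotropic lines, contradicting Theorem~\ref{known}~i). Hence the form is alternating, and $\det(w|_U)=w^\dagger w=\chi(\sigma)\delta(w)$ on $U$. Taking determinants in $s_f(\sigma)=\alpha w$ gives the result.
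\end{proof}

For an abelian number field $L$ we put $\Gamma_L=\gal(\QA/L)\subseteq\widehat\Z^\times$. Let $t_p\in\widehat\Z^\times$ be the element with component $-1$ at $p$ and $1$ elsewhere. The $t_p$ generate $\widehat\Z^\times[2]$ topologically.

\begin{theorem}\label{fields}
Let $A$ be of type $\Q$, and suppose that it has a strongly modular model. For each simple factor $B_i$ of $A$, let $\varepsilon_i$ be the character of a newform $f_i$ such that $B_i$ is a factor of $(A_{f_i})_{\OQ}$. For a number field $L$, the following are equivalent:
\begin{enumerate}[i)]
\item $A$ has a strongly modular model over $L$ with all endomorphisms defined over~$L$;
\item $M(A)\subseteq L\subseteq\QA$, and every $\varepsilon_i$ is trivial on $\Gamma_L[2]$.
\end{enumerate}
If $\en(A)$ is commutative, the condition on endomorphisms in \textup{i)} is automatic.
\end{theorem}

\begin{proof}
By Proposition~\ref{criterion} and \eqref{degone}, condition i) says that $L\subseteq\QA$ and that $c_A$ extends to a section $G_L\to C^1(A)$. So we may assume that $M(A)\subseteq L\subseteq\QA$.

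The image of $c_A$ is a closed subgroup of $C^1(A)$ meeting $\Delta$ trivially. By Lemma~\ref{commutator} it contains all commutators. Dividing the preimage of $G_L$ in $C^1(A)$ by it, we get an exact sequence of profinite abelian groups
$$1\longrightarrow\Delta\longrightarrow\widetilde\Gamma\longrightarrow\Gamma_L\longrightarrow1.$$
That preimage is the fibre product of $\widetilde\Gamma$ and $G_L$ over $\Gamma_L$. Hence $c_A$ extends if and only if the sequence splits.

We apply Lemma~\ref{split}. Let $w\in C^1(A)$ lie above an element $\sigma\in G_L$ with $\sigma^2\in G_{\QA}$. Write $w^2=z\,c_A(\sigma^2)$ with $z=(z_i)\in\Delta\subseteq\{\pm1\}^r$. View the $i$-th component $w_i$ of $w$ as an element of $C((A_{f_i})_{\OQ})$, and write $s_{f_i}(\sigma)=\alpha w_i$. The $i$-th component of $c_A(\sigma^2)$ is $s_{f_i}(\sigma)^2=\alpha^2w_i^2$. Since $\delta(w_i)=1$, Lemma~\ref{det} gives $z_i=\alpha^{-2}=\varepsilon_i(\sigma)^{-1}$. So the sequence splits if and only if every $\varepsilon_i$ is trivial on $\Gamma_L[2]$.

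The last assertion holds because $W(A)=C(A)$ when $\en(A)$ is commutative.
\end{proof}

\begin{corollary}\label{degree}
Let $A$ be isogenous to a power of a building block, and suppose that $M=M(A)$ is abelian. Let $n\ge0$ be minimal such that $\varepsilon=\varepsilon_1$ is trivial on $\Gamma_M[2]\cap\Gamma_M^{2^n}$. Then $2^n$ divides $[L:M]$ for every field $L$ satisfying the conditions of Theorem~\ref{fields}, and one such field is cyclic of degree $2^n$ over $M$.
\end{corollary}

\begin{proof}
The integer $n$ exists because $\varepsilon$ has finite order. If $[L:M]=2^bm$ with $m$ odd, then $\Gamma_L\supseteq\Gamma_M^{2^bm}\supseteq\Gamma_M[2]\cap\Gamma_M^{2^b}$, so $b\ge n$. Conversely, $\varepsilon$ defines a character of the image of $\Gamma_M[2]$ in $\Gamma_M/\Gamma_M^{2^n}$. Extend it to the whole quotient, and let $L$ be the fixed field of the kernel. Then $L/M$ is cyclic of degree dividing $2^n$, and $\varepsilon$ is trivial on $\Gamma_L[2]$.
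\end{proof}

\subsection{Twists of $\Q$-curves}

Let $E\colon y^2=x^3+ax+b$ be a $\Q$-curve over an abelian number field $K$. For $\gamma\in\OQ^\times$, let $E^\gamma$ be the curve $y^2=x^3+\gamma^2ax+\gamma^3b$. For $m\in\Q^\times$, define $e_m\colon\GQ\to\Z/2\Z$ by $\s\sqrt m=(-1)^{e_m(\sigma)}\sqrt m$.

For each $\sigma\in\gal(K/\Q)$, choose an isogeny $\mu_\sigma\colon\s E\to E$. Let $d_\sigma$ be its degree, and write $\mu_\sigma^*(dx/y)=\lambda_\sigma\,dx/y$. By the definition of $a_q$,
\begin{equation}\label{aq}
\ord_q(d_\sigma)\equiv e_{a_q}(\sigma)\pmod2.
\end{equation}
Any two isogenies $\s E\to E$ differ by a rational factor, so $\lambda_\sigma^2/d_\sigma$ does not depend on the choice of $\mu_\sigma$. Conjugating and composing isogenies, we see that it lies in $K^\times$ and is a $1$-cocycle. As in Hilbert's theorem 90, choose $\vartheta\in K$ such that
$$\beta=\sum_{\sigma\in\gal(K/\Q)}\frac{\lambda_\sigma^2}{d_\sigma}\,\s\vartheta$$
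is non-zero. Then $\lambda_\sigma^2/d_\sigma=\beta/\s\beta$.

Passing from $E$ to $E^\beta$ multiplies $\lambda_\sigma^2$ by $\s\beta/\beta$. So on $E^\beta$ we can choose the signs of the $\mu_\sigma$ in such a way that $\lambda_\sigma=\sqrt{d_\sigma}>0$. An isogeny is determined by its effect on $dx/y$, so these $\mu_\sigma$ are defined over $\QA$.

For $\sigma\in\GQ$ put $w_\sigma=(\mu_{\sigma|_K},\sigma)\in W(E^\beta)$, and define $\xi(\sigma,\tau)\in\Q^\times$ by $w_\sigma w_\tau=\xi(\sigma,\tau)w_{\sigma\tau}$. Comparing the effects on $dx/y$ gives $\sqrt{d_\sigma}\cdot\s\sqrt{d_\tau}=\xi(\sigma,\tau)\sqrt{d_{\sigma\tau}}$. With \eqref{aq} we obtain
\begin{equation}\label{xi}
|\xi(\sigma,\tau)|=\sqrt{d_\sigma d_\tau/d_{\sigma\tau}},\qquad
\sgn\xi(\sigma,\tau)=\prod_q(-1)^{e_q(\sigma)e_{a_q}(\tau)}.
\end{equation}
In particular, the class of $\sgn\xi$ in $\Br(\Q)[2]$ is the product of the quaternion algebras $(a_q,q)$. This formula, and the relation with the character of the newform in the next proof, are due to Quer \cite{que}.

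\begin{proof}[Proof of Theorem~\ref{curvefields}]
By Proposition~\ref{criterion}, both sides require that $L$ be abelian and contain $j(E)$, so we assume this. Then $E$ has a strongly modular model by Theorem~\ref{main}. Let $f$ be a newform such that $E$ is a factor of $(A_f)_{\OQ}$, and let $\varepsilon$ be its character. By Theorem~\ref{fields}, there is a strongly modular model over $L$ if and only if $\varepsilon$ is trivial on $\Gamma_L[2]$. Equivalently, some character $\eta$ of $\gal(L/\Q)$ agrees with $\varepsilon$ on $\widehat\Z^\times[2]$. As $\eta(t_p)=\eta_p(-1)$, it remains to show that $\varepsilon(t_p)=\prod_q(a_q,q)_p$.

On a component of $f$, write $s_f(\sigma)=\alpha_\sigma w_\sigma$ with scalars $\alpha_\sigma$. By Lemma~\ref{det} and \eqref{xi}, the locally constant function $\sigma\mapsto\alpha_\sigma\sqrt{d_\sigma}$ has square $\varepsilon$ and coboundary $\sgn\xi$. So the class of $\sgn\xi$ is trivial at $p$ if and only if the restriction of $\varepsilon$ to a decomposition group at $p$ is the square of a character. A character of finite order of $\Q_p^\times$ is a square if and only if it is trivial on $-1$. By local class field theory the condition is therefore $\varepsilon(t_p)=1$, as required.
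\end{proof}

To write down a model, we use the following elements of $\QA$. Put $S(x)=|2\sin\pi x|$. For distinct odd primes $p$ and $q$, let
$$v_{p,q}=\prod_{i=1}^{(p-1)/2}\frac{S\bigl(\frac ip\bigr)}{\prod_{k=0}^{(q-1)/2}S\bigl(\frac i{pq}+\frac kq\bigr)},$$
and put $u_{p,q}=v_{p,q}/v_{q,p}$ if $p<q$. For an odd prime $q$, put
$$u_{2,q}=\frac{S\bigl(\frac14\bigr)}{\prod_{k=0}^{(q-1)/2}S\bigl(\frac1{4q}+\frac kq\bigr)}\;\prod_{j=1}^{(q-1)/2}\frac{S\bigl(\frac j{2q}\bigr)S\bigl(\frac{2j-1}{4q}\bigr)}{S\bigl(\frac jq\bigr)S\bigl(\frac{2j-1}{2q}\bigr)}.$$
Finally, put $u_{q,p}=u_{p,q}$ for primes $p<q$, and put $u_{q,q}=1$ and $u_{-1,q}=\sqrt q$ for every prime $q$.

\begin{theorem}[{Anderson \cite[\S3.4 and \S4.3.4]{and}}]\label{anderson}
Let $q$ be a prime, and let $p$ be a prime or $-1$. For all $\sigma,\tau\in\GQ$, the commutator $[\sigma,\tau]$ multiplies $\sqrt{u_{p,q}}$ by
$$(-1)^{e_p(\sigma)e_q(\tau)+e_p(\tau)e_q(\sigma)}.$$
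\end{theorem}

In Anderson's notation this is the identity $\mathbf D(u_{p,q})=e_p\wedge e_q$.

\begin{theorem}\label{formula}
Let $E$ be a $\Q$-curve over an abelian number field $K$, let $\beta$ be as above, and put
$$u=\prod_q\prod_{p\mid a_q}u_{p,q},$$
where $p$ runs over the primes dividing $a_q$, together with $-1$ if $a_q<0$. Then $E^{\beta u}$ is strongly modular over $K(u)$.
\end{theorem}

\begin{proof}
Let $s$ be the section of $E^\beta$, and let $\kappa=[\sigma,\tau]$. The isogenies $\mu_\sigma$ are defined over $\QA$ and depend only on $\sigma|_K$, so $w_{\sigma\tau}=s(\kappa)w_{\tau\sigma}$. Lemma~\ref{commutator} gives
$$c_E(\kappa)=(w_\sigma w_\tau)(w_\tau w_\sigma)^{-1}=\frac{\xi(\sigma,\tau)}{\xi(\tau,\sigma)}\,s(\kappa).$$
By \eqref{xi} and Theorem~\ref{anderson},
$$\frac{\xi(\sigma,\tau)}{\xi(\tau,\sigma)}=\prod_q(-1)^{e_q(\sigma)e_{a_q}(\tau)+e_q(\tau)e_{a_q}(\sigma)}=\frac{{}^\kappa\!\sqrt u}{\sqrt u}.$$
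The section of $E^{\beta u}$ is the product of $s$ and the quadratic character attached to $\sqrt u$. It therefore agrees with $c_E$ on all commutators, and by continuity on $G_{\QA}$. Now apply Proposition~\ref{criterion}.
\end{proof}

The field $K(u)$ need not have the least possible degree.

\subsection{Examples}

The first two examples show that the hypotheses of Theorem~\ref{main} are needed. The third concerns the size of the field of definition.

\subsubsection*{Example 1}

We construct building blocks defined over $\Q$ that have no strongly modular model. Let $P/\Q$ be the Prym surface of a smooth curve $y^3=x^4+ax^2+b$, relative to its quotient $E$ by $x\mapsto-x$. We use three results of Laga and Shnidman \cite{lagshn}.
\begin{itemize}
\item The group $E[2]$ embeds in $P$ over $\Q$.
\item Except for finitely many values of $a^2/b\in\Q$, the surface $P_{\OQ}$ is simple, and its endomorphism ring $\cO$ is a maximal order in the quaternion algebra of discriminant~$6$.
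\item In that case the endomorphisms have field of definition $\Q(\sqrt{-3},\sqrt[6]{D})$, where $D=16b(a^2-4b)$.
\end{itemize}

Take the curve $y^3=(x^2+t)^2-1$, with $t$ a sufficiently large even integer. Then $P_{\OQ}$ is simple, and it is a building block by the Skolem--Noether theorem. The curve $E$ is $Y^2=y^3+1$, so $P$ has a rational point $Q$ of order $2$. Let $B=P/\langle Q\rangle$, a building block defined over $\Q$.

Write the section of $P$ on $G_{\QA}$ as $s=\psi\cdot c_P$, as in \eqref{psi}. We saw there that $\psi$ is a homomorphism with finite image in $\cO^\times$, and that $c_P$ preserves $T(P)$. An element $\sigma\in G_{\QA}$ acts on $\cO$ as conjugation by $\psi(\sigma)$. The number $D=64(t-1)(t+1)$ is not a cube, so $\sqrt[3]D$ has degree $3$ over $\QA$. Hence some $\zeta=\psi(\sigma)$ has order $3$, and so $\zeta^2+\zeta+1=0$.

Now $c_P(\sigma)Q=\zeta^{-1}Q$, and this differs from $Q$ because $3Q\ne0$. The canonical section therefore does not preserve $T(B)$. By Proposition~\ref{lattice}, $B_{\OQ}$ has no strongly modular model.

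\subsubsection*{Example 2}

The criterion of Bruin and Ferraguti fails for non-simple surfaces. Consider the elliptic curves
$$E_1\colon y^2=x^3-6x-8,\qquad E_2\colon y^2+xy+y=x^3,$$
with $j$-invariants $-1728$ and $12167/26$. Neither has CM. They are not isogenous over $\OQ$, since only one of the $j$-invariants is integral. The point $P_2=(0,0)$ of $E_2$ has order $3$. The $3$-division polynomial of $E_1$ is $3(x^2+4x+6)(x^2-4x-2)$, so
$$P_1=(2+\sqrt6,\,2\sqrt\gamma),\qquad\gamma=6+3\sqrt6,$$
is a point of order $3$ on $E_1$. Let $N=\langle(P_1,P_2)\rangle$ and $A=(E_1\times E_2)_{\OQ}/N$.

On the twist $E_1^\gamma$, the point $P_1$ becomes rational over $\Q(\sqrt6)$. So $A$ has a model over $\Q(\sqrt6)$ that is isogenous over this field to $E_1^\gamma\times E_2$. The norm of $\gamma$ is $-18$, so $E_1^\gamma$ is isomorphic to its conjugate over $L=\Q(\sqrt6,\sqrt{-2})$. It follows that all homomorphisms between conjugates of this model, including its endomorphisms, are defined over the abelian field $L$.

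On the other hand, $E_1\times E_2$ is strongly modular over $\Q$, so its canonical section is the usual action of $G_{\QA}$. The field $\Q(\sqrt\gamma)$ has both real and complex places, so $\sqrt\gamma\notin\QA$. Hence some element of $G_{\QA}$ sends $(P_1,P_2)$ to $(-P_1,P_2)\notin N$. By Proposition~\ref{lattice}, $A$ has no strongly modular model.

\subsubsection*{Example 3}

Let $p\equiv5\pmod{12}$ be a prime, and put $v=\ord_2(p-1)\ge2$ and $K=\Q(\sqrt p)$. We use the classical coordinate $h$ on $X_0(3)$ in which
$$j=\frac{(h+27)(h+3)^3}{h}$$
and the Fricke involution is $h\mapsto729/h$. Take $h=27z/z'$, where $z\in K^\times$ and its conjugate $z'$ have different valuations at some prime not above $3$. Then $j$ is not integral at that prime, so the corresponding curve $E$ has no CM. It is $3$-isogenous to its conjugate. Hence $E$ is a $\Q$-curve with $\Q(j(E))=K$, with $a_3=p$, and with $a_q=1$ for $q\ne3$.

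The algebra $(p,3)$ ramifies exactly at $3$ and $p$. Thus $\varepsilon(t_3)=\varepsilon(t_p)=-1$, and $\varepsilon(t_q)=1$ for the other primes $q$. The group $\Gamma_K$ consists of the units whose component at $p$ is a square. So $t_p\in\Gamma_K^{2^{v-2}}$, whereas every element of $\Gamma_K[2]\cap\Gamma_K^{2^{v-1}}$ has trivial components at $3$ and $p$. By Corollary~\ref{degree}, the least degree over $\Q$ of a field carrying a strongly modular model of $E$ is exactly $2^v$. For $p=257$ it is $256$, and by Dirichlet's theorem it is unbounded as $p$ varies.

\end{document}
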